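\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand*{\hh}{\mathcal{H}}
\newcommand*{\kk}{\mathcal{K}}
\newcommand*{\mm}{\mathcal{M}}
\newcommand*{\cbb}{\mathbb{C}}
\newcommand*{\D}{\,\mathrm{d}}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\vk}{\varkappa}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Roots of almost quasinormal operators]
{Subnormal $n$th roots of almost quasinormal operators
are almost quasinormal: sharp estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Pietrzycki and J. Stochel proved that a subnormal operator with a quasinormal power is quasinormal. We strengthen their theorem to the inequality
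$\delta(A)^n\Le\big(\frac{2}{3\sqrt3}\big)^{n-1}\delta(A^n)$,
where $A$ is any subnormal operator and $\delta(A)=\|(A^*A)A-A(A^*A)\|$. The constant is optimal for every $n$. For hyponormal, class A and paranormal contractions, and for every $n$, we determine the best bound for $\delta(T)$ in terms of $\delta(T^n)$ up to an absolute factor. We also show that no such bound exists if $\delta$ is replaced by the distance to the set of quasinormal operators.
\end{abstract}

\maketitle

\section{Introduction}

All operators in this paper are bounded and act on complex Hilbert spaces. Following Brown \cite{Br53}, we call an operator $T$ \emph{quasinormal} if it commutes with $T^*T$. It is \emph{subnormal} if it has a normal extension, \emph{hyponormal} if $TT^*\Le T^*T$, of \emph{class A} if $T^*T\Le|T^2|$, and \emph{paranormal} if $\|Tx\|^2\Le\|T^2x\|\|x\|$ for all vectors $x$. Each of these five classes is contained in the next one (see \cite{Con91,Fur01}).

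Curto, Lee and Yoon \cite{CLY20} asked whether a subnormal operator with a quasinormal square has to be quasinormal. Pietrzycki and Stochel \cite[Theorem~1.2]{PS21} showed that it does, and that the square may be replaced by any power. They later extended the theorem to class A operators and to unbounded subnormal operators \cite{PS23}. Conditionally positive definite roots were treated in \cite{JJPS26}. Recently Zhou and Yang \cite{ZY26} settled the case of paranormal roots, answering a question of Stankovi\'c and Kubrusly \cite{SK25}. The corresponding results for roots of normal operators go back to Stampfli \cite{Sta62} and Ando \cite{An72}.

Let us measure the failure of quasinormality by
\[
\delta(T)=\|(T^*T)T-T(T^*T)\|.
\]
For bounded operators, the theorems of \cite{PS21,PS23,JJPS26,ZY26} say that $\delta(T^n)=0$ implies $\delta(T)=0$. They give no estimate when $\delta(T^n)>0$, and this leads to the following question.

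\begin{prob}\label{prob}
Let $T$ belong to one of the above classes. What is the best bound for $\delta(T)$ in terms of $\delta(T^n)$?
\end{prob}

Our main theorem solves the problem for subnormal operators. Throughout,
\[
\vk=\frac{2}{3\sqrt3}.
\]

\begin{theorem}\label{main}
If $A$ is a subnormal operator and $n\Ge2$ is an integer, then
\begin{equation}\label{sharp}
\delta(A)^n\Le\vk^{\,n-1}\,\delta(A^n).
\end{equation}
The constant is optimal for every $n$: both sides equal $\vk^n$ for the unilateral weighted shift with weights $\frac1{\sqrt3},1,1,\ldots$.
\end{theorem}

For a class $\mathscr C$ of operators, set
\[
\omega_{\mathscr C,n}(\eps)=\sup\{\delta(T)\colon T\in\mathscr C,\ \|T\|\Le1,\ \delta(T^n)\Le\eps\}.
\]
Our second theorem determines the order of this function for each of the four classes.

\begin{theorem}\label{table}
Let $n\Ge2$ and $0<\eps\Le\frac12$. The ratio of $\omega_{\mathscr C,n}(\eps)$ to the corresponding entry of the following table lies between two positive absolute constants.
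\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|cccc}
\mathscr C& n=2&n=3&n=4&n\Ge5\\ \hline
\text{subnormal}&\eps^{1/2}&\eps^{1/3}&\eps^{1/4}&\eps^{1/n}\\
\text{hyponormal}&\eps^{1/2}&\eps^{1/3}&\eps^{1/4}&\eps^{1/n}\\
\text{class A}&\eps^{1/2}\sqrt{\log(1/\eps)}&\eps^{1/3}&\eps^{1/4}&\eps^{1/n}\\
\text{paranormal}&\eps^{1/4}&\eps^{1/4}&\eps^{1/4}\sqrt{\log(1/\eps)}&\eps^{1/n}
\end{array}
\]
\end{theorem}

Since $\delta(zT)=|z|^3\delta(T)$ for $z\in\cbb$, it follows that an inequality of the form
\[
\delta(T)\Le C\,\delta(T^n)^{1/n},
\]
with no restriction on $\|T\|$, holds for hyponormal operators for all $n\Ge2$. It holds for class A operators exactly when $n\Ge3$, and for paranormal operators exactly when $n\Ge5$. Whenever it holds, $C$ can be taken independent of $n$. Letting $\eps\to0$ in Theorem~\ref{table}, we recover the theorem of Zhou and Yang. None of the earlier root theorems is used in our proofs.

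The two theorems need different techniques. Theorem~\ref{main} is proved in Section~\ref{S3}. As in the first proof in \cite{PS21}, we study the compressions of powers of $N^*N$, where $N$ is a normal extension of $A$. That proof rests on the equality case of Hansen's inequality, which we replace by a sharp inequality for the off-diagonal blocks of powers of a positive operator. The upper bounds in Theorem~\ref{table} are proved in Section~\ref{S4} by localizing on spectral intervals of $T^{*n}T^n$. Section~\ref{S5} contains the matching examples. There we also show that the best constant $C$ for hyponormal operators is $\vk+O(1/n)$, and that $\delta$ cannot be replaced by the distance to the quasinormal operators.

\section{Preliminaries}

We write $[X,Y]=XY-YX$ and identify scalars with multiples of the identity operator. The notation $a\lesssim b$ means that $a\Le Cb$ for an absolute constant $C$. Such constants may change from line to line, but they never depend on $n$. We use freely the L\"owner--Heinz inequality: if $0\Le X\Le Y$ and $0<s\Le1$, then $X^s\Le Y^s$ (see \cite[Chapter~V]{Bh97}). If $E_0,\ldots,E_l$ are orthogonal projections with sum $I$, then $XX^*=\sum_i(XE_i)(XE_i)^*$, so
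\begin{equation}\label{col}
\|X\|^2\Le\sum_i\|XE_i\|^2.
\end{equation}

For $0<s<1$ and $t\Ge0$ we have
$t^s=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{t\,\tau^{s-1}}{t+\tau}\D\tau$.
Hence, for $B\Ge0$,
\begin{equation}\label{comint}
[B^s,X]=\frac{\sin\pi s}{\pi}\int_0^\infty\tau^s(B+\tau)^{-1}[B,X](B+\tau)^{-1}\D\tau.
\end{equation}

\begin{lemma}\label{com}
Let $P,P'$ be spectral projections of $B\Ge0$, and suppose that $B\Ge\lambda>0$ on the range of at least one of them. Then
\[
\|P'[B^s,X]P\|\Le\lambda^{s-1}\|P'[B,X]P\|,\qquad 0<s<1.
\]
\end{lemma}

\begin{proof}
Multiply \eqref{comint} by $P'$ and $P$. Bound one resolvent by $(\lambda+\tau)^{-1}$ and the other by $\tau^{-1}$.
\end{proof}

If a nonnegative sequence satisfies $c_0=1$ and $c_{j+1}^2\Le c_jc_{j+2}$ for all $j\Ge0$, then $c_j^{1/j}$ is nondecreasing. In particular, for a paranormal operator $T$,
\begin{equation}\label{mono}
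\|T^jx\|^{1/j}\Le\|T^kx\|^{1/k},\qquad 1\Le j\Le k,\quad\|x\|=1.
\end{equation}
Operator analogues of \eqref{mono} for class A are due to Ito and Yamazaki (see \cite[Section~2]{PS23} and the references there). We need a version for compressions.

\begin{lemma}\label{clA}
Let $T$ be of class A and let $P$ be the orthogonal projection onto a closed subspace $\mm\neq\{0\}$. Set $A_j=PT^{*j}T^j|_{\mm}$. If $B$ is a positive invertible operator on $\mm$ and $A_k\Le B^k$, then $A_j\Le B^j$ for $1\Le j\Le k$.
\end{lemma}

\begin{proof}
Put $c_j=\|T^jB^{-j/2}\|$ and $Y_j=PT^{*j}|T^2|T^j|_{\mm}$. Since $T^*T\Le|T^2|$, the number $c_{j+1}^2$ is at most the norm of the positive operator $B^{-(j+1)/2}Y_jB^{-(j+1)/2}$. This norm is the spectral radius of the similar operator $B^{-j/2}Y_jB^{-(j+2)/2}$, so it is at most $c_jc_{j+2}$. Thus $c_j^{1/j}\Le c_k^{1/k}\Le1$.
\end{proof}

\section{Proof of the main theorem}\label{S3}

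Let $M$ be a positive operator on $\kk=\hh\oplus\hh^\perp$, let $P$ be the orthogonal projection onto $\hh$, and write
\[
M=\begin{bmatrix}m&h^*\\ h&k\end{bmatrix}.
\]
We measure the size of the block $h$ in two ways:
\begin{align*}
\beta(M)&=\|k^{1/2}h\|=\|M^{1/2}(I-P)MP\|,\\
\nu(M)&=\min\{t\Ge0\colon h^*h\Le t\,m^{1/2}\}.
\end{align*}
The second number is finite because $h^*h\Le\|M\|m$. Both are homogeneous of degree $3/2$ in $M$. The next lemma relates them to $\delta$.

\begin{lemma}\label{link}
Let $A$ be a subnormal operator on $\hh$ with a normal extension $N$ on $\kk$. Then
$\nu(N^*N)\Le\delta(A)\Le\beta(N^*N)$.
\end{lemma}

\begin{proof}
Put $M=N^*N$ and $K=[A^*A,A]$. Then $PM^j|_{\hh}=A^{*j}A^j$ for all $j$. For $x\in\hh$ we have $hx=Mx-mx$, so
\[
PNhx=PMNx-Amx=Kx.
\]
Therefore $\|Kx\|\Le\|Nhx\|=\|k^{1/2}hx\|$, which is the second inequality. Next, $h^*h=A^{*2}A^2-m^2=A^*K$. Thus $(h^*h)^2=A^*KK^*A\Le\delta(A)^2m$, and taking square roots gives the first inequality.
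\end{proof}

Theorem~\ref{main} will follow from the next result. It may be viewed as a weighted relative of the inequality $\|X^s-Y^s\|\Le\|X-Y\|^s$ for $X,Y\Ge0$ and $0<s<1$ (see \cite{An88}).

\begin{theorem}\label{block}
If $M\Ge0$ and $p\Ge2$ is real, then $\beta(M)^p\Le\vk^{\,p-1}\nu(M^p)$.
\end{theorem}

We first treat matrices, beginning with $p=2$. Recall that $k\Ge hm^{-1}h^*$ if $M$ is invertible.

\begin{lemma}\label{two}
If $\dim\kk<\infty$ and $M$ is positive and invertible, then $\beta(M)^2\Le\vk\,\nu(M^2)$.
\end{lemma}

\begin{proof}
We may assume that $\beta(M)=1$. Then $h^*hm^{-1}h^*h\Le h^*kh\Le I$, that is, $\|m^{-1/2}h^*h\|\Le1$. Hence $(h^*h)^2\Le m$, and so $h^*h\Le m^{1/2}$. The first column of $M^2$ consists of the blocks $a=m^2+h^*h$ and $b=hm+kh$. Thus
\begin{equation}\label{aroot}
a^{1/2}\Le(m^2+m^{1/2})^{1/2}.
\end{equation}

Choose $x\neq0$ with $h^*khx=x$ and put $v=khx$. Since $h^*v=x$ and $\|m^{-1/4}h^*\|\Le1$, we have
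\[
\langle hmx,v\rangle=\langle mx,x\rangle,\qquad\|v\|^2\Ge\langle m^{-1/2}x,x\rangle.
\]
Consequently
\begin{align*}
\|bx\|^2=\|hmx+v\|^2
&=\|hmx-\tfrac12v\|^2+3\langle mx,x\rangle+\tfrac34\|v\|^2\\
&\Ge\langle(3m+\tfrac34m^{-1/2})x,x\rangle.
\end{align*}
For $t>0$,
\[
\big(3t+\tfrac34t^{-1/2}\big)^2-\tfrac{27}4\big(t^2+t^{1/2}\big)=\tfrac94\big(t-\tfrac12t^{-1/2}\big)^2\Ge0.
\]
Together with \eqref{aroot}, this gives $\|bx\|^2\Ge\vk^{-1}\langle a^{1/2}x,x\rangle$. Hence $\nu(M^2)\Ge\vk^{-1}$.
\end{proof}

To pass to larger exponents, we need a scalar inequality. For $t>0$ set
\[
\rho(t)=t+\frac{\vk}{\sqrt t},\qquad
J(t)=\int_0^\infty\frac{(t-\frac13)^2}{(\tau+\frac13)(\tau+t)(\tau+\rho(t))}\D\tau.
\]

\begin{lemma}\label{scalar}
$J(t)\Le3\log\rho(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
Write $t=u^2/3$ with $u>0$, and $\rho=\rho(t)$. Then
\[
\rho=\frac{u^2}3+\frac2{3u}=1+\frac{(u-1)^2(u+2)}{3u}.
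\]
Replacing $\tau+\rho$ by $\rho$ in the integral gives $J(t)\Le\rho^{-1}(t-\frac13)\log(3t)$. It therefore suffices to show that
\[
(u^2-1)\log u^2\Le9\rho\log\rho.
\]
If $u\Le2$, then the inequality $|\log u^2|\Le|u-u^{-1}|$ yields
\[
(u^2-1)\log u^2\Le\frac{(u-1)^2(u+1)^2}{u}\Le9(\rho-1)\Le9\rho\log\rho.
\]
If $u\Ge2$, then $u^2-1\Le3\rho$. Moreover $\rho^3\Ge\frac{u^6}{27}+\frac{2u^3}9\Ge u^2$, so $\log u^2\Le3\log\rho$.
\end{proof}

\begin{lemma}\label{incr}
Let $\dim\kk<\infty$ and let $M$ be positive and invertible, with $h\neq0$. Then $p\mapsto(\nu(M^p)/\vk)^{1/p}$ is nondecreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $m_p$ and $h_p$ be the blocks in the first column of $M^p$. Since $M$ does not commute with $P$, neither does $M^p$. So $\nu(M^p)=\|h_pm_p^{-1/4}\|^2$ is positive and continuous in $p$. It suffices to prove that the lower right Dini derivative of
\[
\phi_M(p)=p^{-1}\log(\nu(M^p)/\vk)
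\]
is everywhere nonnegative. We have $\phi_M(qp)=q^{-1}\phi_{M^q}(p)$ and $\phi_{qM}=\phi_M+\frac32\log q$ for $q>0$. Hence we need only consider the point $p=1$, and we may assume that $\nu(M)=\vk$.

Choose $x\in\hh$ such that $\|hx\|^2=\vk\langle m^{1/2}x,x\rangle=1$. Let $\mu$ be the probability measure on the spectrum of $m$ given by
$\int g\D\mu=\vk\langle m^{1/2}g(m)x,x\rangle$. The smooth function
\[
\psi(p)=\frac{\|h_px\|^2}{\vk\langle m_p^{1/2}x,x\rangle}
\]
satisfies $\psi(p)\Le\nu(M^p)/\vk$ and $\psi(1)=1$. It is thus enough to show that $\psi'(1)\Ge0$. If $\dot h$, $\dot m$ and $Y$ denote the derivatives of $h_p$, $m_p$ and $m_p^{1/2}$ at $p=1$, then
\begin{equation}\label{psi}
\psi'(1)=2\re\langle\dot hx,hx\rangle-\vk\langle Yx,x\rangle.
\end{equation}

For $\tau>0$ put
\[
m_{(\tau)}=m+\tau,\qquad S_\tau=(k+\tau-hm_{(\tau)}^{-1}h^*)^{-1},\qquad G_\tau=\tau h^*S_\tau h\Ge0.
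\]
The first column of $(M+\tau)^{-1}$ has the blocks
$m_{(\tau)}^{-1}+m_{(\tau)}^{-1}h^*S_\tau hm_{(\tau)}^{-1}$ and $-S_\tau hm_{(\tau)}^{-1}$.
The derivative of $M^p$ at $p=1$ is
\[
M\log M=\int_0^\infty\Big(\frac M{1+\tau}-I+\tau(M+\tau)^{-1}\Big)\D\tau.
\]
It follows that
\begin{align}
\dot m&=\int_0^\infty\Big(\frac m{1+\tau}-m\,m_{(\tau)}^{-1}+m_{(\tau)}^{-1}G_\tau m_{(\tau)}^{-1}\Big)\D\tau,\label{mdot}\\
\langle\dot hx,hx\rangle&=\int_0^\infty\Big(\frac1{1+\tau}-\langle G_\tau m_{(\tau)}^{-1}x,x\rangle\Big)\D\tau.\label{hdot}
\end{align}

We now estimate $G_\tau$. Since $k\Ge hm^{-1}h^*$ and $I\Ge\vk^{-1}hm^{-1/2}h^*$,
\[
S_\tau^{-1}\Ge\tau\,h\,w(m)h^*,\qquad\text{where}\quad
w(t)=\frac1{\vk\sqrt t}+\frac1{t(t+\tau)}=\frac{\rho(t)+\tau}{\vk\sqrt t\,(t+\tau)}.
\]
Thus $\sqrt\tau\,S_\tau^{1/2}h\,w(m)^{1/2}$ is a contraction, which means that
\begin{equation}\label{G}
G_\tau\Le\vk\,m^{1/2}m_{(\tau)}(\rho(m)+\tau)^{-1}.
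\end{equation}

As $\vk\sqrt t=t(\rho(t)-t)$, formulas \eqref{mdot} and \eqref{G} give
\[
\dot m\Le\int_0^\infty m\Big(\frac1{1+\tau}-(\rho(m)+\tau)^{-1}\Big)\D\tau=m\log\rho(m).
\]
The equation $m^{1/2}Y+Ym^{1/2}=\dot m$ shows that $Y=\int_0^\infty e^{-s\sqrt m}\,\dot m\,e^{-s\sqrt m}\D s$. Hence $Y\Le\frac12m^{1/2}\log\rho(m)$, and
\begin{equation}\label{Y}
\vk\langle Yx,x\rangle\Le\frac12\int\log\rho\D\mu.
\end{equation}

To handle \eqref{hdot}, put $\sigma=\tau+\frac13$. Polarization and \eqref{G} yield
\begin{align*}
\re\langle G_\tau m_{(\tau)}^{-1}x,x\rangle
&\Le\frac1{4\sigma}\big\|G_\tau^{1/2}(x+\sigma m_{(\tau)}^{-1}x)\big\|^2\\
&\Le\int\frac{(t+\tau+\sigma)^2}{4\sigma(t+\tau)(\rho(t)+\tau)}\D\mu(t).
\end{align*}
Since $(t+\tau+\sigma)^2=4\sigma(t+\tau)+(t-\frac13)^2$, we obtain
\[
\re\langle\dot hx,hx\rangle\Ge\int\big(\log\rho-\tfrac14J\big)\D\mu.
\]
By \eqref{psi}, \eqref{Y} and Lemma~\ref{scalar}, $\psi'(1)\Ge\frac12\int(3\log\rho-J)\D\mu\Ge0$.
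\end{proof}

\begin{proof}[Proof of Theorem~\ref{block}]
For an invertible matrix with $h\neq0$, Lemmas~\ref{two} and~\ref{incr} give
\[
\beta(M)/\vk\Le(\nu(M^2)/\vk)^{1/2}\Le(\nu(M^p)/\vk)^{1/p}.
\]
The case $h=0$ is trivial.

In general, let $a,b$ be the blocks in the first column of $M^p$, and let $\nu=\nu(M^p)$. For finite rank orthogonal projections $P_1\Le P$ and $P_2\Le I-P$, and for $0<\tau\Le1$, set
\[
X=(P_1+P_2)(M^p+\tau)(P_1+P_2).
\]
This operator is invertible on the range of $P_1+P_2$. Since $(P_1a^{1/2}P_1)^2\Le P_1aP_1$, we have
\[
(P_2bP_1)^*(P_2bP_1)\Le\nu P_1a^{1/2}P_1\Le\nu\big(P_1(a+\tau)P_1\big)^{1/2}.
\]
So $\nu(X)\Le\nu$, and the matrix case gives $\beta(X^{1/p})^p\Le\vk^{\,p-1}\nu$. As $P_1\uparrow P$, $P_2\uparrow I-P$ and $\tau\downarrow0$, the operators $X$ form a bounded net converging strongly to $M^p$. Therefore $X^{1/(2p)}(I-P)X^{1/p}P$ converges strongly to $M^{1/2}(I-P)MP$. The norm is lower semicontinuous in the strong topology, so the theorem follows.
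\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N$ be a normal extension of $A$ and put $M=N^*N$. Then $N^n$ is a normal extension of $A^n$, and $N^{*n}N^n=M^n$. By Lemma~\ref{link} and Theorem~\ref{block},
\[
\delta(A)^n\Le\beta(M)^n\Le\vk^{\,n-1}\nu(M^n)\Le\vk^{\,n-1}\delta(A^n).
\]

Let $A_\circ$ be the shift with weights $\frac1{\sqrt3},1,1,\ldots$. It is subnormal, its Berger measure having mass $\frac23$ at $0$ and mass $\frac13$ at $1$ (see \cite{Con91}). Directly, $\delta(A_\circ)=\frac1{\sqrt3}(1-\frac13)=\vk$. The operator $A_\circ^n$ is unitarily equivalent to the orthogonal sum of $A_\circ$ and $n-1$ isometries. Hence $\delta(A_\circ^n)=\vk$ as well.
\end{proof}

\section{Hyponormal, class A and paranormal roots}\label{S4}

We turn to the upper bounds in Theorem~\ref{table}. Until the last proof of this section, $T$ is a paranormal operator on $\hh$, $n\Ge2$ and
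\[
\delta(T^n)\Le1.
\]
The norm of $T$ is arbitrary. Set
\[
\theta=1/n,\qquad R=T^{*n}T^n,\qquad Z=R^\theta-T^*T,
\]
and let $E$ be the spectral measure of $R$. We will estimate the terms of the identity
\begin{equation}\label{split}
[T^*T,T]=[R^\theta,T]-ZT+TZ.
\end{equation}

\begin{lemma}\label{mom}
If $\lambda\Ge1$ and $x\in E([0,3\lambda])\hh$ is a unit vector, then
\begin{enumerate}
\item[(i)] $\|T^{3n}x\|^2\Le\langle R^3x,x\rangle+C\lambda^{3/2}$,
\item[(ii)] $\|T^jx\|^2\lesssim\lambda^{j\theta}$ for $1\Le j\Le3n$,
\item[(iii)] $\|RTx\|^2\Le\|T^{2n+1}x\|^2+C\lambda^{1/2+\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=T^n$. Since $\|[R,Q]\|\Le1$ and $Q^*[R,Q]=Q^{*2}Q^2-R^2$,
\begin{equation}\label{emb}
\big|\|Q^2y\|^2-\|Ry\|^2\big|\Le\|y\|\|Qy\|,\qquad y\in\hh.
\end{equation}
We have $\|Qx\|^2\Le3\lambda$, so \eqref{emb} with $y=x$ gives $\|Q^2x\|\lesssim\lambda$. Taking $y=Qx$, we get
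\[
\|Q^3x\|^2\Le\|RQx\|^2+C\lambda^{3/2}\Le(\|QRx\|+1)^2+C\lambda^{3/2}.
\]
This proves (i), because $\|QRx\|^2=\langle R^3x,x\rangle\Le27\lambda^3$. Part (ii) follows from (i) and \eqref{mono}. For (iii), take $y=Tx$ in \eqref{emb} and use (ii).
\end{proof}

We use one of two partitions of $[0,\infty)$, determined by the points
\begin{align*}
\lambda_i&=i^{4/3}\quad(i\Ge1)&&\text{for a general paranormal $T$},\tag{P}\\
\lambda_i&=2^{i-1}\quad(i\Ge1)&&\text{for $T$ of class A}.\tag{A}
\end{align*}
In both cases we put $\lambda_0=1$ and
\[
E_0=E([0,1]),\qquad E_i=E((\lambda_i,\lambda_{i+1}])\quad(i\Ge1),\qquad F_i=E_0+\dots+E_i.
\]
Note that $\lambda_{i+1}\Le3\lambda_i$ and $\sum_i\lambda_i^{-1}\lesssim1$, and that only finitely many $E_i$ are nonzero. Class A operators have better rates because they satisfy the following estimates on much longer intervals.

\begin{lemma}\label{win}
In both cases {\rm(P)} and {\rm(A)}, for all $i\Ge0$,
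\begin{equation}\label{W}
\|[R,T]E_i\|\lesssim\lambda_i^{1/4+\theta/2},\qquad\|F_iZE_i\|\lesssim\lambda_i^{\theta-3/4}.
\end{equation}
In case {\rm(A)}, we also have $0\Le Z\Le R^\theta$ and
\begin{equation}\label{Zhalf}
\|Z^{1/2}E_i\|\lesssim\lambda_i^{\theta/2-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
For $i=0$, \eqref{W} follows from Lemma~\ref{mom}(ii) and (iii). In case (A), apply Lemma~\ref{clA} with $\mm=\hh$, $k=n$ and $B=(R+\tau)^\theta$, and let $\tau\downarrow0$. This gives $0\Le Z\Le R^\theta$, and hence \eqref{Zhalf} for $i=0$. Now fix $i\Ge1$ with $E_i\neq0$ and write $\lambda=\lambda_i$.

\emph{Case} (P). Here $\lambda_{i+1}-\lambda_i\Le2\lambda^{1/4}$. Let $x\in E_i\hh$ be a unit vector, and put $\gamma_j=\|T^jx\|^2$ and $\mu=\gamma_n=\langle Rx,x\rangle$. Then $\lambda\Le\mu\Le\lambda_{i+1}$ and $\|(R-\mu)x\|\Le2\lambda^{1/4}$. The identity
\[
t^3=\mu^3+3\mu^2(t-\mu)+(t+2\mu)(t-\mu)^2
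\]
and Lemma~\ref{mom}(i) give $\gamma_{3n}\Le\mu^3(1+C\lambda^{-3/2})$. By \eqref{mono},
\[
\gamma_1\Le\mu^\theta,\qquad\gamma_{n+1}\Ge\mu^{1+\theta},\qquad\gamma_{2n+1}\Le\mu^{2+\theta}+C\lambda^{1/2+\theta}.
\]
Since $\|(R-\mu)Tx\|^2=\|RTx\|^2-2\mu\gamma_{n+1}+\mu^2\gamma_1$, Lemma~\ref{mom}(iii) implies that
\begin{equation}\label{var}
\|(R-\mu)Tx\|^2+\mu^2(\mu^\theta-\gamma_1)\lesssim\lambda^{1/2+\theta}.
\end{equation}
Both terms on the left are nonnegative. By Lemma~\ref{mom}(ii), we also have $\|T(R-\mu)x\|\lesssim\lambda^{\theta/2+1/4}$. This proves the first estimate in \eqref{W}.

Let $\ell(t)=\lambda^\theta+\theta\lambda^{\theta-1}(t-\lambda)$ be the tangent to $t^\theta$ at $\lambda$, and set $G=\ell(R)-T^*T$. For every unit vector $y\in\hh$, \eqref{mono} gives
\[
\|Ty\|^2\Le\langle Ry,y\rangle^\theta\Le\langle\ell(R)y,y\rangle.
\]
So $0\Le G\Le\ell(R)$, and in particular $\|F_iG^{1/2}\|^2\Le2\lambda^\theta$. On $[\lambda_i,\lambda_{i+1}]$ we have $0\Le\ell(t)-t^\theta\lesssim\lambda^{\theta-3/2}$. Hence $\|(G-Z)E_i\|\lesssim\lambda^{\theta-3/2}$. Using \eqref{var} as well, we get
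\[
\|G^{1/2}x\|^2=\ell(\mu)-\gamma_1\lesssim\lambda^{\theta-3/2}.
\]
Thus $\|F_iGE_i\|\Le\|F_iG^{1/2}\|\|G^{1/2}E_i\|\lesssim\lambda^{\theta-3/4}$, and the second estimate in \eqref{W} follows.

\emph{Case} (A). Let $A_j$ be as in Lemma~\ref{clA} for $\mm=E_i\hh$, and put $r=A_n=R|_{\mm}$. Then $\lambda\Le r\Le2\lambda$. By Lemma~\ref{mom}(i), $A_{3n}\Le(1+\eta)r^3$ with $\eta=C\lambda^{-3/2}$. Lemma~\ref{clA} with $B=(1+\eta)^{\theta/3}r^\theta$ gives
\begin{equation}\label{Aj}
A_j\Le(1+\eta)r^{j\theta},\qquad1\Le j\Le3n.
\end{equation}
By \eqref{mono}, $A_{n+1}$ is invertible. Set $Y=A_{n+1}^{n/(n+1)}$. Lemma~\ref{clA} with $B=A_{n+1}^{1/(n+1)}$ gives $r\Le Y$, while \eqref{Aj} gives $Y\Le(1+\eta)r$. Then also $r^\theta\Le Y^\theta\Le(1+\eta)r^\theta$. Therefore
\begin{equation}\label{An1}
\|A_{n+1}-r^{1+\theta}\|\Le\|Y-r\|\|Y^\theta\|+\|r\|\|Y^\theta-r^\theta\|\lesssim\lambda^{\theta-1/2}.
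\end{equation}
For a unit vector $x\in\mm$, expanding the square gives
\[
\|[R,T]x\|^2+\|Z^{1/2}Rx\|^2=\|RTx\|^2-2\re\langle A_{n+1}x,rx\rangle+\langle r^{2+\theta}x,x\rangle.
\]
By Lemma~\ref{mom}(iii), \eqref{Aj} with $j=2n+1$, and \eqref{An1}, the right side is $\lesssim\lambda^{1/2+\theta}$. This proves the first estimate in \eqref{W} and, since $r\Ge\lambda$, also \eqref{Zhalf}. The second estimate in \eqref{W} follows from \eqref{Zhalf} and $\|F_iZ^{1/2}\|\lesssim\lambda^{\theta/2}$.
\end{proof}

\begin{lemma}\label{glue}
In both cases {\rm(P)} and {\rm(A)}, $\delta(T)\lesssim\varSigma$, where
\[
\varSigma^2=1+\sum_{i\Ge1,\ \lambda_i\Le\|R\|}\lambda_i^{3\theta-3/2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{com} and \eqref{W}, $\|[R^\theta,T]E_i\|\lesssim\lambda_i^{3\theta/2-3/4}$ for $i\Ge1$. The same bound holds for $i=0$ by Lemma~\ref{mom}, since $\|R^\theta y\|\Le\|y\|+\|Ry\|$. So \eqref{col} gives $\|[R^\theta,T]\|\lesssim\varSigma$.

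Let $\varLambda=(I+R)^{\theta/2}$. Then $\|\varLambda F_i\|\lesssim\lambda_i^{\theta/2}$ and $\|\varLambda^{-1}E_i\|\Le\lambda_i^{-\theta/2}$. Write $Z=Z_1+Z_2^*$, where
\[
Z_1=\sum_{i\Ge0}F_iZE_i,\qquad Z_2=\sum_{i\Ge1}F_{i-1}ZE_i.
\]
By \eqref{col} and \eqref{W},
\[
\|\varLambda Z\|=\|Z\varLambda\|\Le\|Z_1\varLambda\|+\|\varLambda Z_2\|\lesssim\varSigma.
\]
Lemma~\ref{com} with $B=I+R$ gives $\|[\varLambda,T]E_i\|\lesssim\lambda_i^{\theta-3/4}$ for all $i\Ge0$. Hence, if $X$ is any of the operators $Z_1$, $Z_2$ and $[\varLambda,T]$, then
\[
\|X\varLambda^{-1}\|^2\lesssim\sum_i\lambda_i^{\theta-3/2}\Le\sum_i\lambda_i^{-1}\lesssim1.
\]
It follows that $\|T\varLambda^{-1}\|^2=\|\varLambda^{-1}(R^\theta-Z)\varLambda^{-1}\|\lesssim1$. The identity
\begin{equation}\label{swap}
\varLambda^{-1}T=T\varLambda^{-1}-\varLambda^{-1}[\varLambda,T]\varLambda^{-1}
\end{equation}
now shows that $\|\varLambda^{-1}T\|\lesssim1$. Since $ZT=(Z\varLambda)(\varLambda^{-1}T)$ and $TZ=(T\varLambda^{-1})(\varLambda Z)$, the lemma follows from \eqref{split}.
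\end{proof}

For hyponormal square roots, Lemma~\ref{glue} loses a logarithmic factor. The next lemma removes it.

\begin{lemma}\label{hyp}
If $T$ is hyponormal and $n=2$, then $\delta(T)\lesssim1$.
\end{lemma}

\begin{proof}
We use the partition (A). By Lemma~\ref{mom}(ii) and \eqref{Zhalf}, we have $\|TE_i\|\lesssim\lambda_i^{1/4}$ and $\|Z^{1/2}E_i\|\lesssim\lambda_i^{-1/2}$. Summing geometric series, we get $\|Z^{1/2}\|\lesssim1$ and $\|TZ^{1/2}\|\lesssim1$, and so $\|TZ\|\lesssim1$. Put $D=T^*T-TT^*\Ge0$. As $[T^*T,T]=DT$, it remains to bound
\[
K=DT-TZ=[R^{1/2},T]-ZT.
\]
We have
\[
T^*DT=R-(R^{1/2}-Z)^2\Le R^{1/2}Z+ZR^{1/2},
\]
so $\|D^{1/2}TE_i\|\lesssim\lambda_i^{-1/4}$. Also $\|D^{1/2}E_j\|\Le\|TE_j\|\lesssim\lambda_j^{1/4}$. For $j\Le i$, the first formula for $K$ thus gives
\[
\|E_jKE_i\|\lesssim(\lambda_j/\lambda_i)^{1/4}+\lambda_i^{-1/2}\lesssim(\lambda_j/\lambda_i)^{1/4}.
\]
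For $j>i$, the second formula, Lemma~\ref{com} and \eqref{W} give
\[
\|E_jKE_i\|\lesssim\lambda_j^{-1/2}\lambda_i^{1/2}+\lambda_j^{-1/2}\lambda_i^{1/4}\lesssim(\lambda_i/\lambda_j)^{1/4}.
\]
So $\|E_jKE_i\|\lesssim2^{-|i-j|/4}$ for all $i,j$. Summing over the diagonals of this block matrix, we obtain $\|K\|\lesssim1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{table}]
Let $T_0$ be a paranormal contraction with $\delta(T_0^n)\Le\eps$, and put $T=\eps^{-1/(3n)}T_0$. Then $\delta(T^n)\Le1$, $\|R\|\Le\eps^{-2/3}$ and $\delta(T_0)=\eps^{1/n}\delta(T)$. Lemma~\ref{glue} in case (P) gives
\begin{equation}\label{par}
\delta(T_0)\lesssim\eps^{1/n}\Big(\sum_{1\Le i\Le\eps^{-1/2}}i^{4/n-2}\Big)^{1/2}.
\end{equation}
For $n=2,3,4$, the sum is comparable to $\eps^{-1/2}$, $\eps^{-1/6}$ and $\log(1/\eps)$, respectively. For $n\Ge5$ it is at most $\sum_{i\Ge1}i^{-6/5}$. This gives the last row of the table.

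If $T_0$ is of class A, we use case (A). Then $\varSigma^2\lesssim\log(1/\eps)$ for $n=2$, and $\varSigma\lesssim1$ for $n\Ge3$. The only remaining case, that of hyponormal $T_0$ and $n=2$, is covered by Lemma~\ref{hyp}.
\end{proof}

\section{Optimality and related questions}\label{S5}

Our two examples have a common form (operators of a similar shape appear in \cite[Example~2.1]{ZY26}). Let $d\Ge1$, let $v\in\cbb^d$, and let $\{W_j\}_{j=0}^\infty$ be a bounded sequence of $d\times d$ matrices. Define $T$ on $\cbb\oplus\bigoplus_{j=0}^\infty\cbb^d$ by
\[
T(z;x_0,x_1,\ldots)=(\langle x_0,v\rangle;\,0,W_0x_0,W_1x_1,\ldots).
\]
For $k\Ge2$ we have $T^k=0\oplus S^k$, where $S$ is the unilateral shift with weights $W_j$. Moreover,
\[
T^*T=0\oplus(W_0^*W_0+vv^*)\oplus\bigoplus_{j\Ge1}W_j^*W_j.
\]
The block of $[T^*T,T]$ that maps $x_0$ into $\cbb$ shows that
\begin{equation}\label{low}
\delta(T)\Ge\|(W_0^*W_0+vv^*)v\|.
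\end{equation}

\begin{ex}[paranormal roots]\label{exP}
Let $n\in\{2,3,4\}$ and $s=\frac4{3n}\in[\frac13,\frac23]$. For $1\Le i\Le d$ set
\[
p_i=i^s,\qquad q_i=p_i(1+i^{-2}),\qquad v_i=\gamma\sqrt{p_i}/i,
\]
where the absolute constant $\gamma\in(0,\frac12]$ is chosen below. Let $W_0=\diag(\sqrt{p_i})$, and let $W_j=\diag(\sqrt{q_i})$ for $j\Ge1$.

By Ando's criterion \cite{An72}, $T$ is paranormal if $T^{*2}T^2-2\mu T^*T+\mu^2\Ge0$ for all $\mu>0$. This operator is block diagonal, and its only block that is not evidently positive is
\[
\diag\big((p_i-\mu)^2+p_i^2i^{-2}\big)-2\mu vv^*.
\]
By the Cauchy--Schwarz inequality, this block is positive provided that
\begin{equation}\label{sum}
2\gamma^2\sum_{i=1}^d\frac{y_i}{i^2(1-y_i)^2+1}\Le1,\qquad\text{where } y_i=\mu/p_i.
\end{equation}
Write $\mu=\xi^s$. If $y_i\Ge2$, the $i$th term of the sum is at most $2i^{-2}$. If $y_i<2$, then $\xi/i<8$, and the mean value theorem gives $|1-y_i|\Ge\frac1{12}|1-\xi/i|$. The $i$th term is then at most $2\big(1+(i-\xi)^2/144\big)^{-1}$. So the sum is bounded by an absolute constant, and we can fix $\gamma$ for which \eqref{sum} always holds.

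We have $\|v\|^2\Le p_d$, so $\|T\|^2\Le2p_d$. Furthermore,
\[
\delta(T^n)=\max_i\,(q_i-p_i)q_i^{n-1}(p_iq_i^{n-1})^{1/2}\Le\max_i\,i^{-2}q_i^{3n/2}\Le2^{3n/2}.
\]
By \eqref{low}, $\delta(T)\Ge\|W_0^2v\|$. Thus $T_0=T/\sqrt{2p_d}$ is a paranormal contraction with
\[
\delta(T_0^n)\Le d^{-2},\qquad\delta(T_0)\gtrsim d^{-2/n}\Big(\sum_{i=1}^di^{4/n-2}\Big)^{1/2}.
\]
\end{ex}

\begin{ex}[class A square roots]\label{exA}
For $1\Le i\Le d$ set $u_i=8^{-i-1}$, and define recursively $y_i=u_i(1+\sum_{k<i}y_k^2)$. By induction, $y_i\Le2u_i$. Let $U$ be the upper triangular matrix with ones on the diagonal and $U_{il}=-y_iu_l$ for $i<l$. The recursion gives
\begin{equation}\label{chol}
U^*U+uu^*=\diag(1+u_iy_i).
\end{equation}
The Neumann series gives $(U^{-1})_{il}=y_iu_l\prod_{i<k<l}(1+u_ky_k)$ for $i<l$. Hence
\begin{equation}\label{ent}
|(U^{\pm1})_{il}|\Le4u_iu_l,\qquad i<l.
\end{equation}
Put $L=\diag(2^i)$ and $V=\diag(u_i)$, so that $L^{-6}=64V^2$. For $j\Ge0$ define
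\[
D_j=L\exp(-2^{1-j}L^{-6}),\qquad U_0=U,\qquad U_{j+1}=D_{j+1}U_j^{-1}D_{j+1}^{-1}.
\]
Finally, let $W_j=U_jD_j$ and $v=D_0u$. Then $W_{j+1}W_j$ equals the positive diagonal matrix $C_j=D_{j+1}D_j$.

For $j\Ge1$ we have $U_j=(D_1\cdots D_j)U^{(-1)^j}(D_1\cdots D_j)^{-1}$. For $i<l$, conjugation by each $D_k$ multiplies the $(i,l)$ entry by a positive number not exceeding $2^{i-l}$. So by \eqref{ent}, $U_j=I+VY_jV$, where $Y_j$ is strictly upper triangular and $|(Y_j)_{il}|\Le4\cdot2^{-j(l-i)}$. It follows that $\|Y_j\|\Le8\cdot2^{-j}\Le4$ and
\[
U_j^*U_j\Le I+(2\|Y_j\|+\|Y_j\|^2)V^2\Le I+2^{-j}L^{-6}\Le D_{j+1}D_j^{-1}.
\]
By \eqref{chol}, also $U^*U+uu^*\Le I+2V^2\Le D_1D_0^{-1}$. Thus $W_0^*W_0+vv^*\Le C_0$, and $W_j^*W_j\Le C_j$ for $j\Ge1$. Since $C_j\Le L^2$, the operator $T$ is bounded, with $\|T\|\Le2^d$. Since $|T^2|=0\oplus\bigoplus_jC_j$, it is of class A.

We have $L^4(I-6L^{-6})\Le C_j^2\Le L^4$ for all $j$, and therefore
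\[
\delta(T^2)=\sup_j\|(C_{j+2}^2-C_j^2)C_j\|\Le6.
\]
Each coordinate of $D_0^3u$ is at least $\frac18e^{-6/64}>\frac1{10}$. By \eqref{low} and \eqref{chol}, $\delta(T)\Ge\|D_0^3u\|\Ge\sqrt d/10$. Hence $T_0=2^{-d}T$ is a class A contraction with
\[
\delta(T_0^2)\Le6\cdot64^{-d},\qquad\delta(T_0)\Ge\tfrac1{10}\,8^{-d}\sqrt d.
\]
\end{ex}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{table}]
The subnormal contraction $\eps^{1/(3n)}A_\circ$ shows that $\omega_{\mathscr C,n}(\eps)\Ge\vk\eps^{1/n}$ for all four classes. For paranormal operators and $n\Le4$, Example~\ref{exP} with $d=\lceil\eps^{-1/2}\rceil$ matches \eqref{par}. For class A operators and $n=2$, use Example~\ref{exA} with the least $d$ such that $6\cdot64^{-d}\Le\eps$.
\end{proof}

The table shows that \eqref{sharp} fails for class A operators when $n=2$. For hyponormal operators we can prove its asymptotic form. The shift $A_\circ$ shows that the constant below cannot be smaller than $\vk^{1-1/n}$, so both the leading term and the order of the error are optimal.

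\begin{pro}
There is an absolute constant $C$ such that
\[
\delta(T)\Le(\vk+C/n)\,\delta(T^n)^{1/n}
\]
for every hyponormal operator $T$ and every $n\Ge2$.
\end{pro}

\begin{proof}
By Theorem~\ref{table} and homogeneity, we may assume that $n\Ge3$ and $\delta(T^n)=1$. We keep the notation of Section~\ref{S4}, with the partition (A), and write $X\equiv Y$ if $\|X-Y\|\lesssim\theta$.

Apply \eqref{comint} with $B=I+R$ and $s\in\{\theta/2,\theta\}$, and use $\lambda_i+\tau\Ge\sqrt{\lambda_i\tau}$. Since $\theta\Le\frac13$, \eqref{W} gives
\[
\|[B^s,T]E_i\|\Le s\lambda_i^{-1/2}\|[R,T]E_i\|\int_0^\infty\frac{\tau^{s-1/2}}{1+\tau}\D\tau\lesssim\theta\lambda_i^{-1/12}.
\]
Summing over $i$, we get $[\varLambda,T]\equiv0$ and $[\varLambda^2,T]\equiv0$.

Let $Z'=\varLambda^2-T^*T=Z+(\varLambda^2-R^\theta)\Ge0$. By \eqref{Zhalf}, $\|Z'^{1/2}E_i\|\lesssim\lambda_i^{(\theta-1)/2}$. Also $\|(\varLambda-I)E_i\|\lesssim\theta(1+i)\lambda_i^{\theta/2}$. Summing again gives $\|Z'^{1/2}\|\lesssim1$ and $Z'^{1/2}(\varLambda-I)\equiv0$. Hence
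\[
Z'\varLambda^{\pm1}\equiv Z'\equiv\varLambda^{\pm1}Z'.
\]

Put $W=\varLambda^{-1}T$ and $H=\varLambda^{-1}(T^*T-TT^*)\varLambda^{-1}\Ge0$. Then
\[
H+WW^*=I-\varLambda^{-1}Z'\varLambda^{-1}\Le I.
\]
So $\|W\|\Le1$ and $\|HW\|^2\Le\|H^2(I-H)\|\Le\frac4{27}=\vk^2$. By \eqref{swap}, $W\equiv T\varLambda^{-1}$, and thus $W^*W\equiv H+WW^*\equiv I-Z'$. Consequently
\[
HW\equiv[W^*W,W]\equiv WZ'-Z'W\equiv TZ'-Z'T\equiv[T^*T,T],
\]
which proves that $\delta(T)\Le\vk+C\theta$.
\end{proof}

We have not determined the exact constant in this case.

\begin{prob}
Does \eqref{sharp} hold for all hyponormal operators?
\end{prob}

Finally, we explain why we have measured quasinormality by a commutator. With the distance in its place, the root theorem is unstable even for subnormal operators.

\begin{pro}
For every $n\Ge2$ there are $r>0$ and a bounded sequence of subnormal operators $A_k$ with the following properties. The distance from $A_k^n$ to the normal operators tends to $0$, while the distance from each $A_k$ to the quasinormal operators is at least $r$.
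\end{pro}

\begin{proof}
We use the following consequence of a theorem of Kachkovskiy and Safarov \cite[Theorem~1.1 and Remark~1.2]{KS16}. If $B-z$ is a norm limit of invertible operators for every $z\in\cbb$, then the distance from $B$ to the normal operators is $\lesssim\|[B^*,B]\|^{1/2}$.

For $k\Ge2$, let $S_k$ be the unilateral shift with weights $\sqrt{(j+1)/(j+k)}$, $j\Ge0$. It is subnormal, with Berger measure $(k-1)(1-t)^{k-2}\D t$ on $[0,1]$. It is an essentially unitary contraction of index $-1$, and $\|[S_k^*,S_k]\|=1/k$. Let $N$ be multiplication by the coordinate on $L^2$ of area measure on the unit disc, and put $B_k=S_k\oplus N$.

If $|z|>1$, then $B_k-z$ is invertible. If $|z|\Le1$, an arbitrarily small perturbation of $N-z$ vanishes on an infinite-dimensional reducing subspace. The resulting perturbation $X$ of $B_k-z$ has kernel and cokernel of the same dimension. So $X=U|X|$ with $U$ unitary, and $X$ is the limit of the invertible operators $U(|X|+\tau)$ as $\tau\downarrow0$. By the quoted theorem, there are normal operators $N_k$ with $\|B_k-N_k\|\to0$.

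Let $\zeta\neq1$ be an $n$th root of unity, and set $r=|1-\zeta|/6\Le\frac13$. The operator
\[
A_k=(I+rS_k)\oplus\zeta(I+rN)
\]
is subnormal, and $A_k^n=(I+rB_k)^n$. Hence $\|A_k^n-(I+rN_k)^n\|\to0$.

Suppose that $Q$ is quasinormal and $\|Q-A_k\|<r$. Since $\|A_k^{-1}\|\Le(1-r)^{-1}<r^{-1}$, the operator $Q$ is invertible, and therefore normal. On the other hand, $A_k-I=rS_k\oplus(\zeta-1+r\zeta N)$ is Fredholm of index $-1$, and its inverse in the Calkin algebra has norm $r^{-1}$. So $Q-I$ is Fredholm of index $-1$, which is impossible for a normal operator.
\end{proof}

\end{document}
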